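# Closed geodesics under arbitrary wind: from the Lyusternik–Fet theorem to light rings without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop a minimax theory for Zermelo navigation with no bound on the strength of the wind. It gives a Lyusternik–Fet theorem for wind Finslerian structures: on a compact manifold there is a closed geodesic as soon as the region of mild wind has a non-contractible component. This geodesic is non-constant if the wind becomes critical transversally. The topological hypothesis cannot be dropped, which answers a question of Caponio, Javaloyes and Sánchez. If constant geodesics are admitted, closed geodesics exist unconditionally in dimension two and in odd dimensions, and in no other.

As an application, every stationary asymptotically flat spacetime of dimension at least four with a black hole, an ergoregion or non-trivial topology contains a spatially closed light ray. The ray avoids non-degenerate horizons, and in the first two cases its period satisfies a sharp bound. No axial symmetry or field equation is assumed.

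## 1. Introduction

Two existence problems for closed orbits meet the same obstacle.

The first comes from Zermelo navigation. While the wind is slower than the engine, travel time is the length for a Finsler metric [BRS]. On a compact manifold the theorem of Lyusternik and Fet [LF] then provides a closed geodesic. Caponio, Javaloyes and Sánchez [CJS] introduced *wind Finslerian structures* in order to allow winds of any strength. For ellipsoidal indicatrices they found a closed geodesic when the wind is strong at every point, and they asked what happens when it is critical somewhere [CJS, §6.4]. Under additional hypotheses, closed geodesics for an everywhere critical wind were obtained in [CGMS]; see [CGM] for recent multiplicity results with mild or critical wind. We know of no general result for a wind which is mild in some places and strong in others.

The second concerns *light rings*, the spatially closed light rays of a stationary spacetime. Cunha and Herdeiro [CH], following [CBH], proved that non-extremal black holes have light rings. Ghosh and Sarkar [GS] did the same for ergoregions, and wormholes are treated in [XHC]. These theorems assume axial symmetry, which reduces the problem to finding critical points of functions of two variables. Without symmetry one can use the Fermat metric, but only where the stationary Killing field is timelike (see [BJ]). An ergoregion is exactly a region of strong wind [CJS], so this is again the mixed case of the first problem.

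In the mixed case most loops cannot be navigated, the topology of the space of navigable loops is unknown, and some geodesics are not critical points of any length. Our aim is to construct a minimax theory that works in spite of this. We now describe the contents.

Section 2 fixes the terminology. A geodesic may be constant (*exceptional*), and a closed geodesic may return with its momentum rescaled. We call it a *ring* when the momentum is periodic too. Generically, every ring is non-constant.

Section 3 shows that rings are the only obstruction to shortening the period of a family of navigable loops. The proof combines Morse's broken geodesics with the positive-multiplier criterion familiar from min-type Morse theory (see [BBK]).

Section 4 contains the main existence result, Theorem 4.1.

> *A compact wind Finslerian manifold has a ring, unless its region of mild wind is non-empty and all the components of this region are contractible.*

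The two extreme cases are the theorem of Lyusternik and Fet and that of [CJS]. The topology of the mild region may be invisible in the manifold, and loops may contract by crossing the strong wind. To deal with this we "unwind" the contraction and apply the shortening a second time.

Section 5 shows that the exception occurs on every compact manifold, and determines what survives without any hypothesis (Theorem 5.3).

> *Every compact wind Finslerian manifold of dimension $m\ge2$ has a closed geodesic, possibly exceptional, if and only if $m=2$ or $m$ is odd.*

Section 6 turns to spacetimes with a Killing field $K$ transverse to spacelike slices (Theorem 6.3).

> *An asymptotically flat exterior region contains a light ring, unless it is contractible, it has no horizon and $K$ is timelike everywhere. The ring does not meet non-degenerate horizons, and it is not an orbit of $K$ if the ergosurface is regular.*

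Section 7 records what remains open.

## 2. Wind Finslerian structures and their closed geodesics

### 2.1. The Hamiltonian

Let $M$ be a connected smooth manifold without boundary, of dimension $m\ge2$. A *wind Finslerian structure* is a hypersurface
$$\Sigma=\{v\in TM: F_0(v-W)=1\},$$
where $F_0$ is a smooth strongly convex Finsler metric and $W$ is a smooth vector field [CJS, §2.2]. It is *wind Riemannian* if $F_0$ is the norm of a Riemannian metric $g_R$. Put
$$B=\{v: F_0(v-W)<1\},\qquad \Lambda=1-F_0(-W)^2 .$$
The regions of *mild*, *critical* and *strong* wind are
$$M_{mild}=\{\Lambda>0\},\qquad M_{crit}=\{\Lambda=0\},\qquad M_l=\{\Lambda<0\}.$$
The function $\Lambda$ is smooth near $M_{crit}$. A *strict wind curve* is a piecewise $C^1$ curve whose one-sided velocities lie in $B$. Any piecewise $C^1$ curve in $M_{mild}$, constant or not, is a strict wind curve when run slowly enough.

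The Hamiltonian of $\Sigma$ is
$$H(x,p)=\max_{v\in\Sigma_x}p(v)=F_0^*(x,p)+p(W).$$
It is convex and positively homogeneous in $p$, and smooth for $p\ne0$. The map $p\mapsto\partial_pH$ identifies the rays of $T_x^*M$ diffeomorphically with $\Sigma_x$, and $p$ is an outward conormal of $\Sigma_x$ at $\partial_pH$. Moreover,
$$v\in B_x\iff p(v)<H(x,p)\quad\text{for all }p\neq0. \tag{2.1}$$

An *extremal* is a solution $(x(t),p(t))$ of Hamilton's equations with $p\ne0$. Its *energy* is the constant $H(x,p)$, and we call $x(t)$ a *geodesic*. In the wind Riemannian case these are exactly the unit geodesics of [CJS, §5.1]. Positive, negative and zero energy correspond there to the geodesics of $F$, those of $F_l$, and the boundary or exceptional ones.

### 2.2. Rings

**Definition 2.1.** A geodesic is *closed*, with period $T>0$, if $x(t+T)=x(t)$ for all $t$. It is *exceptional* if it is constant. It is a *ring* of period $T$ if both $x$ and $p$ are $T$-periodic. The structure is *regular* if $d\Lambda\ne0$ on $M_{crit}$.

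The velocity determines the ray of $p$, so a closed geodesic satisfies $p(T)=\lambda p(0)$ with $\lambda>0$. If its energy is not zero, then $\lambda=1$ and it is a ring. By Sard's theorem, $\{F_0(v-W)=c\}$ is regular for almost every engine speed $c$.

For $x\in M_{crit}$, let $p_x$ be the outward conormal of $\Sigma_x$ at $0$, normalized by $F_0^*(p_x)=1$.

**Lemma 2.2.** *The constant curve at $x$ is a geodesic if and only if $x\in M_{crit}$ and $d\Lambda_x\in\mathbb Rp_x$. It is a ring if and only if $x\in M_{crit}$ and $d\Lambda_x=0$. In particular, $\Sigma$ is regular if and only if it has no constant ring.*

*Proof.* A constant geodesic has velocity $0\in\Sigma_x$. Hence $x\in M_{crit}$ and the momentum is a positive multiple of $p_x$. In coordinates, the function
$$y\longmapsto \frac{H(y,p_x)}{F_0^*(y,p_x)}-1+F_0(y,-W)$$
is non-negative and vanishes at $x$. Since $H(x,p_x)=0$, differentiation gives $\partial_xH(x,p_x)=\frac12d\Lambda_x$. Both claims now follow from $\dot p=-\partial_xH$ and homogeneity. ∎

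A constant ring has zero energy and every period.

### 2.3. Admissible domains

**Definition 2.3.** Let $D=\{r\le0\}\subset M$ be compact, with $r$ smooth and $dr\neq0$ on $\{r=0\}$. A component of $\partial D$ is

- a *horizon* if $H(-dr)=0$ on it;
- a *wall* if $H(\pm dr)>0$ on it, and every geodesic tangent to it has $\ddot r>0$ at the point of tangency.

The domain $D$ is *admissible* if each component of $\partial D$ is a horizon or a wall. If $M$ is compact, $D=M$ is allowed.

**Lemma 2.4.** *Let $D$ be admissible. For all sufficiently small $\tau>0$, each geodesic $x:[0,\tau]\to M$ with $x(0)\in D$ has these properties.*

*(i) If $x(0)$ lies on a horizon, then $r\ge0$ along $x$.*

*(ii) If $x(\tau)\in D$, then $x$ lies in $D$. In this case $\dot r(0)<0$ if $x(0)$ is on a wall, and $\dot r(\tau)>0$ if $x(\tau)$ is on a wall.*

*Proof.* A short geodesic which meets $\partial D$ stays close to one component.

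Near a horizon, $\dot r\ge-H(-dr)\ge-C|r|$. By Gronwall's inequality, each of the conditions $r\ge0$ and $r>0$ persists forward in time. This proves both claims there.

Near a wall, compactness shows that $\ddot r>0$ wherever $\dot r=0$. So $r\circ x$ has no interior maximum, and $r\le0$ along $x$ if this holds at both ends. At an end lying on the wall, $\dot r=0$ would then force $r>0$ nearby, which is impossible. ∎

## 3. Shortening the period

Throughout this section $D$ is an admissible domain. We embed $M$ in a Euclidean space and use the induced metric as an auxiliary one. The *centre* of finitely many nearby points is the projection to $M$ of their Euclidean mean.

### 3.1. Short legs

Let $x(t)$ be the geodesic with initial data $(x,p)$. The vector $\tau^{-1}\exp_x^{-1}x(\tau)$ depends smoothly on $x$, on the ray of $p$ and on $\tau\ge0$, and it equals $\partial_pH$ at $\tau=0$. Fix a small $\tau_0$ for which Lemma 2.4 holds. For $x$ near $D$ and $\tau\le\tau_0$, these vectors parametrize an embedded sphere. It bounds an open ball $B_{x,\tau}\subset T_xM$ at Hausdorff distance $O(\tau)$ from $B_x$. Define
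$$\Omega=\{(x,\exp_x(\tau v),\tau): v\in B_{x,\tau},\ 0<\tau<\tau_0\},$$
and define $\Gamma$ in the same way with $v\in\partial B_{x,\tau}$. Thus $\Omega$ is an open set bounded by the smooth hypersurface $\Gamma$. A point $(x,y,\tau)\in\Gamma$ determines an extremal from $x$ to $y$ of duration $\tau$, up to scaling of $p$.

**Lemma 3.1.** *(i) An outward conormal of $\Gamma$ at $(x,y,\tau)$ is*
$$p(\tau)\,dy-p(0)\,dx-H(p)\,d\tau. \tag{3.1}$$

*(ii) If $\gamma$ is a strict wind curve with $\gamma(0)\in D$, then $(\gamma(0),\gamma(\tau),\tau)\in\Omega$ for $0<\tau<\tau_0$.*

*(iii) If $(x,y,\tau)\in\Omega$ and $x$ lies on a horizon, then $y\notin D$.*

*(iv) Let $N$ be an open set containing $D\setminus M_l$. There is $\varepsilon>0$ such that, for all $n\geq1$ and $T\le\varepsilon$, any points $x_0,\dots,x_n=x_0$ of $D$ with $(x_i,x_{i+1},T/n)\in\Omega$ for all $i$ have their centre in $N$.*

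*Proof.* (i) The flow of a Hamiltonian of degree one preserves the form $p\,dx$, and $p(\dot x)=H$. So (3.1) annihilates the tangent space of $\Gamma$. It points outward by continuity from $\tau=0$.

(ii) The claim holds for small $\tau$ because $\dot\gamma(0)\in B$. At a first contact with $\Gamma$, the covector (3.1) would take the value $p(\dot\gamma)-H(p)<0$ on the incoming velocity. This is impossible for a curve arriving from inside.

(iii) By Lemma 2.4(i), $r\ge0$ on the sphere $\exp_x(\tau\,\partial B_{x,\tau})$. As $r$ has no critical point in the enclosed ball, $r>0$ in its interior.

(iv) The points lie within $O(T)$ of $x_0$, uniformly in $n$. In normal coordinates at $x_0$, each vector $n(x_{i+1}-x_i)/T$ is within $O(T)$ of the convex set $\bar B_{x_0}$. So is their mean, which is $0$. The continuous function $x\mapsto\operatorname{dist}(0,\bar B_x)$ vanishes exactly on $M\setminus M_l$, and the claim follows by compactness. ∎

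### 3.2. The deformation of polygons

Fix $T_1>0$ and an integer $n\geq2$ with $T_1/n<\tau_0$. With indices in $\mathbb Z_n$, let
$$P=\{(x_0,\dots,x_{n-1},T)\in(\operatorname{int}D)^n\times(0,T_1]:\ (x_i,x_{i+1},T/n)\in\Omega\ \text{ for all }i\}.$$

**Proposition 3.2.** *Assume that $D$ contains no ring of non-negative energy and period at most $T_1$. Then $P$ carries a smooth $\mathbb Z_n$-invariant vector field $X$ with $dT(X)=-1$, whose forward trajectories remain in $P$ as long as $T>0$.*

*Proof.* Define $\hat P$ like $P$, but with $D$ and $\Omega\cup\Gamma$ in place of $\operatorname{int}D$ and $\Omega$. Each set $\hat P\cap\{T\ge\varepsilon\}$, $\varepsilon>0$, is compact. At a point of $\hat P$ consider these covectors:

- the pull-back of (3.1), for each edge lying on $\Gamma$;
- $dr(x_i)$, for each vertex lying on a wall;
- $dT$.

We claim that some tangent vector is negative on all of them.

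Otherwise, by separation of convex sets, a non-trivial combination with non-negative coefficients vanishes. Absorb the coefficient of the $i$-th edge into its momentum $p_i$, with $p_i=0$ if that edge does not occur. Let $\mu_i$ and $\nu$ be the coefficients of $dr(x_i)$ and $dT$. With $\tau=T/n$, the relation reads
$$p_i(0)=p_{i-1}(\tau)+\mu_i\,dr,\qquad \nu=\frac1n\sum_iH(p_i). \tag{3.2}$$

Suppose that $\mu_i>0$, so that $x_i$ is on a wall. The function
$$f(s)=H\bigl(x_i,\,p_{i-1}(\tau)+s\,dr\bigr),\qquad 0\le s\le\mu_i,$$
is convex. If $p_{i-1}\ne0$, its right derivative at $0$ is the value of $\dot r$ at the end of the incoming edge. If $p_{i-1}=0$, that derivative is $H(dr)$. In both cases it is positive, by Lemma 2.4(ii) and the definition of a wall. Likewise, the left derivative at $\mu_i$ is either the initial value of $\dot r$ on the outgoing edge, or $-H(-dr)$. So it is negative, which contradicts convexity.

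Hence all $\mu_i$ vanish. By (3.2), either all $p_i$ vanish or none does. In the first case $\nu=0$ and the combination is trivial. In the second, the edges form a $T$-periodic extremal of energy $\nu\ge0$, which lies in $D$ by Lemma 2.4(ii). This is excluded by hypothesis, and the claim follows.

The conditions of the claim are open and convex. A partition of unity, followed by averaging over $\mathbb Z_n$ and normalization, gives an invariant field $X$ near $\hat P$ which satisfies them and has $dT(X)=-1$.

Suppose that a trajectory leaves $P$ while $T>0$. By compactness it does so at a point of $\hat P$. No edge of that point is on $\Gamma$ and no vertex is on a wall, because $X$ points strictly inward there. Thus all edges are in $\Omega$ and all vertices are in $D$. By Lemma 3.1(iii), no vertex is on a horizon. So the point belongs to $P$, a contradiction. ∎

### 3.3. The centre map

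Let $\mathcal L(T_1)$ be the space of pairs $(\gamma,T)$, where $0<T\le T_1$ and $\gamma$ is a $T$-periodic strict wind curve in $\operatorname{int}D$. Convergence means convergence of $T$ and uniform convergence of $\theta\mapsto\gamma(T\theta)$. The constant loops at mild points of $\operatorname{int}D$ belong to this space.

**Corollary 3.3.** *Under the hypothesis of Proposition 3.2, let $N$ be an open set containing $D\setminus M_l$. For each sufficiently large $n$ there is a continuous map $\rho:\mathcal L(T_1)\to N$ such that:*

*(i) $\rho$ is invariant under shifting the parameter by $T/n$;*

*(ii) on constant loops, $\rho$ is homotopic within $N$ to the map $(x,T)\mapsto x$.*

*Proof.* Take $\varepsilon$ from Lemma 3.1(iv), and $n$ with $T_1/n<\min(\varepsilon,\tau_0)$. By Lemma 3.1(ii), the points $\gamma(iT/n)$ form a polygon in $P$. Follow $X$ until its period is $\min(T,\varepsilon)$, and let $\rho(\gamma,T)$ be the centre of the result. Property (i) follows from the invariance of $X$.

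Constant polygons are the fixed points of $\mathbb Z_n$, so they remain constant under the flow. Their vertex stays in $N$, by Lemma 3.1(iv) applied to a single edge. This gives the homotopy in (ii). ∎

## 4. A Lyusternik–Fet theorem for arbitrary wind

**Theorem 4.1.** *Let $(M,\Sigma)$ be a compact wind Finslerian manifold. Assume that $M_{mild}$ is empty or has a non-contractible component. Then there is a ring of non-negative energy. If $\Sigma$ is regular, this ring is a non-constant closed geodesic.*

The last assertion is Lemma 2.2. For the first, we take $D=M$ and **assume throughout this section that there is no ring of non-negative energy**. In particular $\Sigma$ is regular, and Section 3 applies for every $T_1$. We write $S^1=\mathbb R/\mathbb Z$.

### 4.1. Contraction through wind curves

**Lemma 4.2.** *Let $Z$ be a sphere and $\gamma:Z\times S^1\to M_{mild}$ a smooth map. There are a continuous function $T:[0,1]\to(0,\infty)$ and a continuous map $h:Z\times S^1\times[0,1]\to M$, with continuous derivatives $\partial_\theta h$ and $\partial_sh$, such that:*

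*(i) $\partial_\theta h(z,\theta,s)/T(s)\in B$;*

*(ii) $h(\cdot,\cdot,0)$ takes values in $M_{mild}$ and is homotopic there to $\gamma$;*

*(iii) $h(z,\theta,1)$ lies in $M_{mild}$ and does not depend on $\theta$.*

*Proof.* For large $T_1$, all the loops $t\mapsto\gamma(z,t/T_1)$ are strict wind curves. Sample them at $n$ equally spaced times, with $n$ large, and follow $X$ from the period $T_1$ down to a small period $\varepsilon$. We will turn the polygons into loops, contract the final loops, and smooth the result.

*Step 1: filling in the edges.* The edges which occur form a compact subset of $\Omega$. So they also lie in the set $\Omega^c$ associated with $\Sigma^c=\{F_0(v-W)=c\}$, for some $c<1$ close to $1$.

Given such an edge $(x,y,\tau)$, let $y(t)$ be the integral curve of $W$ with $y(\tau)=y$, and put
$$t'=\inf\{t>0:(x,y(t),t)\in\Omega^c\}.$$
By (3.1), the curve $(x,y(t),t)$ can meet $\Gamma^c$ only transversally and inward. Hence $t'$ depends continuously on the edge. Join $x$ to $y(t')$ by the $\Sigma^c$-geodesic of duration $t'$, and continue along $y(t)$. If $t'=0$, then $y(0)=x$ and the first piece is absent.

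These legs depend continuously on the edge, and their velocities lie in the compact set $\{F_0(v-W)\le c\}\subset B$. The initial loops so obtained are within $O(T_1/n)$ of those of $\gamma$. For large $n$ they satisfy (ii).

*Step 2: contracting short loops.* Choose a vector field $Y$ with $Y\Lambda>0$ on $M_{crit}$, and let $x^*$ be the image of $x$ under its flow at time $\delta$. We have $\min_pH/F_0^*=1-\sqrt{1-\Lambda}$. So there is $a>0$ such that, for all small $\delta$,
$$H(x^*,p)\ge a\delta|p|$$
for every $x$ in some neighbourhood $N_\delta$ of $\{\Lambda\ge0\}$.

Take $\varepsilon$ so small that each final loop $\beta$ has diameter at most $\delta$ and its polygon has centre $x\in N_\delta$. Use normal coordinates with origin $x^*$, in which $|\beta|=O(\delta)$. Since $H$ is $C^2$ in the base point, for $|p|=1$ and $0\le u\le1$ we have
$$H((1-u)\beta,p)\ \ge\ (1-u)H(\beta,p)+uH(0,p)-Cu(1-u)\delta^2,$$
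with $C$ independent of $\delta$. If $C\delta<a$, the right-hand side exceeds $(1-u)p(v)$ for all $v\in B_\beta$. By (2.1), the loops $(1-u)\beta$ are strict wind curves of period $\varepsilon$. They contract $\beta$ to the mild point $x^*$, continuously in $z$, with velocities in a compact subset of $B$.

*Step 3: smoothing.* Concatenate the two homotopies and make the result stationary near $s=0$ and $s=1$. Mollify in $(\theta,s)$ in the ambient Euclidean space, and project to $M$. Properties (ii) and (iii) persist. So does (i), because the velocities lie in a compact subset of the open, fibrewise convex set $B$. ∎

### 4.2. Unwinding the contraction

The homotopy $h$ may cross $M_l$, so it does not yet say anything about $M_{mild}$. The next lemma moves it out of the strong wind. The idea is that a ship can cross the cylinder $h(z,\cdot,\cdot)$ in either direction by spiralling, and can undo the accumulated turns at either end, where the wind is mild.

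**Lemma 4.3.** *Let $N$ be an open set containing $M\setminus M_l$. In the situation of Lemma 4.2, the maps $h(\cdot,\cdot,0)$ and $h(\cdot,\cdot,1)$ are homotopic within $N$.*

*Proof.* Regard $h(z,\cdot,\cdot)$ as a map on the strip $\mathbb R\times[0,1]$. Choose $b$ so large that
$$\frac{\partial_\theta h\pm b^{-1}\partial_sh}{T(s)}\in B\quad\text{everywhere},\qquad -b^{-1}\partial_\theta h\in B\quad\text{for }s=0,1.$$
Then $h$ maps two kinds of segments to strict wind curves:

- those of direction $(b,\pm1)$, run with $dt=T(s)\,d\theta$;
- those of direction $(-1,0)$ on the edges $s=0,1$, run with $dt=b\,|d\theta|$.

Pauses on the two edges are also allowed.

For $\theta\in\mathbb R$ and $a\in[0,1]$, consider three families of closed polygonal paths:
$$\begin{aligned}
\text{(I)}\quad&(\theta,0)\to(\theta+ab,\,a)\to(\theta+2ab,\,0)\to(\theta,0),\\
\text{(II)}\quad&(\theta,0)\to(\theta+b,\,1)\to(\theta+b-2ab,\,1)\to(\theta+2b-2ab,\,0)\to(\theta,0),\\
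\text{(III)}\quad&(\theta,a)\to(\theta+(1-a)b,\,1)\to(\theta-(1-a)b,\,1)\to(\theta,a).
\end{aligned}$$
To keep the period positive we insert pauses. In (I), pause for time $1$ at the last vertex. In (II), pause for time $1-a$ at the last vertex and for time $a$ at the second. In (III), pause for time $1$ at the second vertex.

Each family ends where the next begins. Their images form a path of strict wind loops from the constant loop at $h(z,\theta,0)$ to the constant loop at $h(z,\theta,1)$. This path depends continuously on $(z,\theta)\in Z\times S^1$, and all periods are bounded by some $T_2$. Compose it with a map $\rho:\mathcal L(T_2)\to N$ from Corollary 3.3, and use part (ii) of that corollary at both ends. ∎

The remaining ingredient is the classical topological step of the Lyusternik–Fet argument.

**Lemma 4.4.** *Let $U$ be a manifold. Suppose that, for every $k\geq1$, each smooth map $S^{k-1}\times S^1\to U$ is homotopic to a map independent of the second variable. Then every component of $U$ is contractible.*

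*Proof.* The case $k=1$ says that the components are simply connected. For $k\ge2$, represent a class in $\pi_k(U)$ by a family of based loops parametrized by $S^{k-1}$. It is freely homotopic to a family of constant loops. Evaluation at $\theta=0$ shows that this last family is null-homotopic. So the original family is trivial in the free loop space. The evaluation fibration has a section, so the family is also trivial in the based loop space. Thus $\pi_k(U)=0$, and Whitehead's theorem applies. ∎

*Proof of Theorem 4.1.* Suppose first that $M_{mild}=\emptyset$. A zero of $\Lambda$ would be a maximum, against regularity, so $M=M_l$. Let $x$ be a recurrent point of the flow $\varphi_t$ of $W$. The points from which $\varphi_1(x)$ can be reached by a strict wind curve form an open set containing $x$. This set contains $\varphi_t(x)$ for some $t>1$, so a strict wind loop exists. That contradicts Corollary 3.3 with $N=\emptyset$.

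Otherwise, take $N=\{\Lambda>-\eta\}$. By regularity, the inclusion $M_{mild}\subset N$ is a homotopy equivalence for small $\eta>0$. Lemmas 4.2 and 4.3 then show that $M_{mild}$ satisfies the hypothesis of Lemma 4.4. All its components are therefore contractible, contrary to assumption. ∎

## 5. The case of contractible mild regions

### 5.1. Structures with no non-constant closed geodesic

The exception in Theorem 4.1 occurs on every compact manifold.

**Example 5.1.** Let $\phi$ be a Morse function on a compact $M$. Take a metric which is Euclidean in Morse charts of radius $R$, where $\nabla\phi=Jx$ with $J=\operatorname{diag}(\pm1)$. Let $W=\lambda\nabla\phi$ with $\lambda$ large. The structure is regular, and $M_{mild}$ consists of balls of radius $1/\lambda$. We show that all closed geodesics are constant.

Along a geodesic, $\dot\phi\ge\lambda|\nabla\phi|^2-|\nabla\phi|$, which is positive outside the closed mild balls. So a closed geodesic meets one of these balls. It also avoids every level of $\phi$ that misses them, and therefore $\phi$ oscillates along it by at most $\lambda^{-2}$.

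In the shell $R/2\le|x|\le R$ we have $\dot\phi\ge\frac12\lambda|x|^2$ and $|\dot x|\le\frac32\lambda|x|$. Crossing the shell would increase $\phi$ by at least $R^2/12$. Hence the geodesic stays in one chart.

There $\dot p=-\lambda Jp$. Since $p(T)$ is proportional to $p(0)$, the momentum is an eigenvector of $J$, and $e=p/|p|$ is constant. The only periodic solution of $\dot x=e+\lambda Jx$ is constant. It is not a ring, because $|p|$ changes exponentially.

Non-constant closed geodesics can be absent even when the wind is nowhere strong. This is the case of a Killing field which is causal, and lightlike at some points, in the question of [CJS, §6.4].

**Example 5.2.** On the unit sphere $S^m$, let $z$ be a height function and $W=\nabla z$. Then $\Lambda=z^2$. Since the Hessian of $z$ is $-z\,g_R$, extremals satisfy
$$\frac{d}{dt}\log|p|=z,\qquad \dot z\ge1-z^2-\sqrt{1-z^2}\ge-z^2 .$$
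By the second relation, along a closed geodesic $z$ either never vanishes or vanishes identically. In the first case the energy is positive, so $p$ is periodic, against the first relation. In the second case $\dot z=0$ forces $p/|p|=-W$, and the geodesic is constant.

### 5.2. The role of the dimension

**Theorem 5.3.** *If $m=2$ or $m$ is odd, every compact wind Finslerian $m$-manifold has a closed geodesic, possibly exceptional. If $m\ge4$ is even, $S^m$ carries a wind Riemannian structure with no closed geodesic at all.*

*Proof.* For the first assertion, suppose that there is no closed geodesic. By Lemma 2.2 and Theorem 4.1, $\Sigma$ is regular and $\{\Lambda\ge0\}$ is a non-empty disjoint union of compact contractible manifolds with boundary. Moreover, $p_x$ restricts to a nowhere vanishing one-form on $M_{crit}$.

*Odd dimensions.* The boundary of a compact contractible manifold of odd dimension has Euler characteristic $2$. It carries no such form.

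*Dimension two.* Passing to a double cover, we may assume that $M$ is oriented. Call a vector *admissible* if a positive multiple of it lies in $B$. This is an open condition. A compact family of smooth loops with admissible velocities can be reparametrized continuously as strict wind loops, since the possible multiples form intervals.

At $x\in M_{crit}$ the admissible vectors are those with $p_x<0$. So each circle of $M_{crit}$, suitably oriented, is admissible, and so are nearby parallel circles. Remove from $M$ slightly enlarged mild discs bounded by such circles. What remains is a compact connected surface $R\subset M_l$ with admissible boundary.

On $R$, the set $\{H=0\}$ consists of the rays of two smooth one-forms $p_+$ and $p_-$. The admissible vectors are those on which both forms are negative. The leaves of $\ker p_\pm$ are geodesics of zero energy, so none of them is closed. Both foliations are transverse to $\partial R$. Hence $\chi(R)=0$, and $R$ is an annulus with boundary circles $C_0$ and $C_1$. By the Poincaré–Bendixson theorem, every leaf joins $C_0$ to $C_1$.

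Parametrize $C_0$ by $S^1$ in the admissible direction. Extend this parameter constantly along the leaves of each foliation, and lift the two extensions to functions $u,v$ on the universal cover of $R$, equal over $C_0$. Each is strictly monotone along the leaves of the other. So $(u,v)$ are global coordinates, in which the admissible cone is $du>0$, $dv>0$. The boundary curves are $v=u$ and $v=f(u)$, where $f'>0$ and $f(u+1)=f(u)+1$. The curves
$$v=(1-s)u+sf(u),\qquad 0\le s\le1,$$
project to admissible loops joining $C_0$ to $C_1$.

Contracting $C_0$ and $C_1$ inside their discs, we get a path of strict wind loops between constant loops in the two mild discs. This contradicts Corollary 3.3, where $N$ can be chosen with these discs in different components.

*Even dimensions $m\geq4$.* The sphere $S^{m-1}$ has a smooth vector field $Y$ with no zeros and no closed orbits. This is due to Kuperberg [Ku] for $m=4$ and to Wilson [Wi] for $m\ge6$. Extend $Y$ to $\mathbb R^m$ with support in $\{|x|<2\}$. Take the Euclidean metric and the wind
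$$W=x+\epsilon Y,$$
which perturbs the navigation data of the Funk metric.

Put $e=p/|p|$ and $y=x+e$. For $\epsilon=0$, Hamilton's equations give $\dot e=0$ and $\dot y=y$. The set $\{y=0\}$ consists of the inward unit conormals of $S^{m-1}$, so it is preserved by the cotangent lift of $Y$. Therefore
$$\dot y=y+O(\epsilon|y|)$$
uniformly. For small $\epsilon>0$, a closed geodesic must have $y\equiv0$. Then $|x|=1$ and $\dot x=\epsilon Y$, which is impossible.

Now give $S^m$ a metric containing two disjoint Euclidean balls of radius $3$. Use the wind $W$ on the first and $-W$ on the second; changing the sign of the wind just reverses geodesics. On the cylinder between the two spheres of radius $2$, take a function $\phi$ without critical points, equal to $|x|$ in the first ball and to a constant minus $|x|$ in the second. Extend the wind so that $W\phi>|d\phi|$ on the cylinder. Geodesics cross each level of $\phi$ in one direction only. A closed geodesic would thus lie in one of the balls, and there is none. ∎

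## 6. Applications to spacetimes

### 6.1. Rings enclosed by a sphere

On $M_{mild}$, the hypersurface $\Sigma$ is the indicatrix of a Finsler metric $F$. For an immersion $\sigma:S^k\to M_{mild}$, let $w(\sigma)$ be the largest $F$-length of the image of an oriented round circle of $S^k$. The use of round circles goes back to Lyusternik and Schnirelmann (see [Kl]).

**Theorem 6.1.** *Let $D$ be an admissible domain, $N$ an open set containing $D\setminus M_l$, and $\sigma:S^k\to M_{mild}\cap\operatorname{int}D$ an immersion with $k\ge2$. Assume that $\sigma^*\xi\ne0$ for some $\xi\in H^k(N;\mathbb Z)$. Then $D$ contains a ring of non-negative energy and period at most $w(\sigma)$.*

*Proof.* It suffices to find such a ring of period at most $T_1$ for each $T_1>w(\sigma)$. Indeed, after iterating we may assume that the periods are at least $w(\sigma)/2$. Normalizing $|p(0)|=1$, we can then pass to a limit. So suppose that the hypothesis of Proposition 3.2 holds for some $T_1>w(\sigma)$.

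Let $E$ be the set of pairs $(\Pi,o)$, where $\Pi\subset\mathbb R^{k+1}$ is an oriented plane through the origin, $o\perp\Pi$ and $|o|\le1$. It is a disc bundle over the oriented Grassmannian, which is a complex quadric. Let $j:\partial E\to S^k$ be the map $j(\Pi,o)=o$.

We claim that $j^*\sigma^*\xi$ does not extend to $E$, even rationally. The fibre of $j$ is the Grassmannian of oriented planes in $\mathbb R^k$, which has non-zero Euler characteristic. By the transfer, $j^*$ is injective over $\mathbb Q$, so the class is not zero. If $k$ is odd, then $H^k(E;\mathbb Q)=0$. If $k$ is even, the involution $o\mapsto-o$ changes the sign of the class but acts trivially on $H^*(E)$. This proves the claim. Consequently the coboundary
$$\eta=\delta(j^*\sigma^*\xi)\in H^{k+1}(E,\partial E;\mathbb Z)$$
has infinite order.

Let $Q\to E$ be the circle bundle of unit vectors $u\in\Pi$. A point of $Q$ determines the oriented round circle
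$$\{o+\sqrt{1-|o|^2}\,u':\ u'\in\Pi,\ |u'|=1\},$$
with starting point given by $u'=u$. Run its image under $\sigma$ at constant $F$-speed with period $T_1$. This defines a continuous map $Q\to\mathcal L(T_1)$, which sends $\partial Q$ to constant loops.

Normalized $F$-arclength makes $Q$ a principal circle bundle. This structure extends continuously to $|o|=1$ because $\sigma$ is an immersion. The circle action corresponds to shifting the parameter of the loops. So, for each large $n$, Corollary 3.3 gives a map
$$\rho:Q_n=Q/\mathbb Z_n\longrightarrow N.$$
Its restriction to $\partial Q_n$ is homotopic to $\sigma\circ j\circ\pi$, where $\pi:Q_n\to E$ is the projection.

It follows that $\pi^*j^*\sigma^*\xi$ extends to $Q_n$, and hence $\pi^*\eta=0$. By the Gysin sequence, $\eta$ is a cup product with the Euler class of $Q_n$, which is divisible by $n$. Thus $\eta$ is divisible by every large integer. This is impossible for an element of infinite order in a finitely generated abelian group. ∎

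### 6.2. Light rings

An *SSTK splitting* [CJS, §3] is a spacetime $(\mathbb R\times M,g)$, time-oriented by $t$, in which $K=\partial_t$ is Killing and the slices of $t$ are spacelike. Its metric can be written as
$$g=\alpha^2\bigl(-dt^2+g_R(dx-W\,dt,\,dx-W\,dt)\bigr),$$
with $\alpha>0$, $g_R$ and $W$ independent of $t$. The pair $(g_R,W)$ defines a wind Riemannian structure, and $g(K,K)=-\alpha^2\Lambda$. The ergoregion, where $K$ is spacelike, lies over $M_l$.

The covectors dual to future-pointing lightlike vectors are exactly $p-H(x,p)\,dt$ with $p\ne0$. So lightlike geodesics, reparametrized by $t$, correspond to extremals, and $H=-g(\dot\gamma,K)$.

Let $\Phi_T$ be the flow of $K$. A *light ring* of period $T$ is an affinely parametrized future-pointing lightlike geodesic with
$$\gamma(s+1)=\Phi_T(\gamma(s))\qquad\text{for all }s\in\mathbb R .$$
Light rings correspond to the rings of Definition 2.1. A constant ring is a photon at rest on an orbit of $K$.

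**Definition 6.2.** An *exterior region* is a closed connected domain $M_{ext}\subset M$ with smooth compact boundary, possibly empty, such that:

(a) outside a compact set, $M_{ext}$ consists of a finite positive number of ends, each diffeomorphic to the exterior of a ball in $\mathbb R^m$; on each end $g$ tends to the Minkowski metric and $\partial g_{\mu\nu}=o(1/|x|)$;

(b) the *horizon* $\mathbb R\times\partial M_{ext}$ is a null hypersurface, and future-pointing timelike vectors on it point out of $\mathbb R\times M_{ext}$.

The horizon is *non-degenerate* if it has a nowhere vanishing $K$-invariant null tangent field $V$ with $\nabla_VV=\kappa V$ and $\kappa$ nowhere zero.

For example, subextremal Kerr in ingoing Kerr–Schild coordinates satisfies these conditions. We do not require $V$ to extend to a Killing field.

**Theorem 6.3.** *Let $M_{ext}$ be an exterior region of dimension $m\ge3$. Assume that the horizon is non-empty, or that $K$ fails to be timelike somewhere over $M_{ext}$, or that $M_{ext}$ is not contractible. Then $\mathbb R\times M_{ext}$ contains a light ring $\gamma$ with $g(\dot\gamma,K)\le0$. Moreover:*

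*(i) if the horizon is non-degenerate, $\gamma$ does not meet it;*

*(ii) if $0$ is a regular value of $g(K,K)$ over $M_{ext}$, the projection of $\gamma$ is a non-constant closed curve;*

*(iii) let $\sigma:S^{m-1}\to M_{mild}\cap\operatorname{int}M_{ext}$ be an embedding whose image separates an end from a horizon component or from a point of the ergoregion. Then $\gamma$ can be chosen with period at most $w(\sigma)$.*

*Proof.* Far out in an end, geodesics satisfy $|\dot x|=1+o(1)$ and $\ddot x=o(1/|x|)$. Hence $\frac{d^2}{dt^2}|x|^2>0$ there. Cutting the ends at large coordinate spheres therefore produces walls. Condition (b) says that $H(-dr)=0$ on $\partial M_{ext}$. We obtain an admissible domain $D$, as large as we wish. Let $M'$ be $D$ with a thin open collar attached.

First take $\sigma$ as in (iii). Put $N=M'$ if $\sigma$ separates the end from a horizon component, and $N=M'\setminus\{q\}$ if it separates the end from a point $q\in M_l$. In both cases $N$ contains $D\setminus M_l$. It also contains a properly embedded line which meets the sphere once, transversally. The Thom class of the normal bundle of this line gives $\xi\in H^{m-1}(N;\mathbb Z)$ with $\sigma^*\xi\ne0$. Theorem 6.1 now gives (iii). A large coordinate sphere serves as $\sigma$, so this also proves existence whenever there is a horizon or an ergoregion.

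Suppose that there is neither. Then $\Lambda\geq0$, and a zero of $\Lambda$ is a constant ring by Lemma 2.2.

It remains to treat the case where $\Lambda>0$ and $M'$ is not contractible, which is essentially classical (compare [Th]). Every compact family of smooth loops in $\operatorname{int}D$ consists of strict wind loops when run slowly. If there were no ring, Proposition 3.2 would shrink their polygons to arbitrarily small diameter. Joining consecutive vertices by short auxiliary geodesics, with $n$ large, we would obtain a homotopy in $M'$ to constant loops. By Lemma 4.4, $M'$ would be contractible.

For (i), a ring in $D$ which meets the horizon remains on it, by Lemma 2.4(i). It is then a generator, so $\dot\gamma=fV$, and the geodesic equation gives $\dot f=-\kappa f^2$. But $f$ is periodic because $V$ is $K$-invariant, a contradiction. Assertion (ii) is Lemma 2.2. ∎

**Example 6.4.** The bound in (iii) is sharp. In the Schwarzschild spacetime of mass $\mu$, let $\sigma$ be the photon sphere. Then $w(\sigma)=6\sqrt3\,\pi\mu$, which is the least period of every light ring.

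## 7. Conclusions and further developments

Closed geodesics under an arbitrary wind are forced by the topology of the region of mild wind. In an asymptotically flat spacetime, a horizon or an ergoregion makes a hole in that region, and this is enough to produce a light ring. Only the cone structure is used. Theorem 6.3 therefore applies equally to sound rays in a steady flow, and Theorem 6.1 to anisotropic media.

Three questions are not settled here.

1. For a Kropina metric every point is a constant ring, so our results do not decide the existence of non-constant closed geodesics beyond the cases in [CGMS].
2. For a degenerate horizon, the ring of Theorem 6.3 might be a generator of the horizon.
3. With axial symmetry, [CH] obtains a ring for each sense of rotation. We obtain one ring, and we do not know whether a second must exist without symmetry.
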